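\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\newcommand{\R}{\mathbb{R}}

\title{An almost linear upper bound on the guaranteed size of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a finite set $P\subset\R^d$ in \emph{general position}, meaning that no hyperplane passes through $d+1$ of its points.
The \emph{size} of a triangulation of $P$ is its number of $d$-simplices.
We write $t_d(n)$ for the largest integer such that every set of $n$ points in general position in $\R^d$ has a triangulation of at least this size.

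The problem of estimating $t_d(n)$ dates from 1990.
The known lower bounds are linear, while the known upper bound is $O(n^{5/3})$ for $d=3$ and has an exponent that grows with $d$.
We prove that $t_d(n)\le n\,2^{O(\sqrt{\log n})}$ for every fixed $d$.
Hence $t_d(n)=n^{1+o(1)}$, which determines the exponent in all dimensions.
We also raise the coefficient in the linear lower bound from $d$ to $2^{\Omega(d)}$.

The upper bound rests on a general statement about perturbations.
If a finite set in $\R^d$ has at most $r$ points on any hyperplane and its $(d+1)$-element subsets have at most $s$ distinct centroids, then, after any sufficiently small perturbation into general position, all its triangulations have size at most $sr^{d+1}$.
\end{abstract}

%==============================================================================
\section{Introduction}

A finite set $P\subset\R^d$ with at least $d+1$ points is in \emph{general position} if every hyperplane contains at most $d$ of them.
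A \emph{triangulation} of $P$ is a geometric simplicial complex with vertex set $P$ whose union is the convex hull $\conv(P)$.
Its \emph{size} is the number of its $d$-dimensional simplices.

In the plane, Euler's formula shows that every triangulation of $n$ points, $h$ of them extremal, has size $2n-h-2$.
For $d\ge3$, the size depends on the triangulation, and it can be far from linear.
For instance, $n$ points on the moment curve have triangulations of size $\Theta(n^{\lceil d/2\rceil})$; see Rothschild and Straus~\cite{RS85}.
Edelsbrunner, Preparata, and West~\cite{EPW90} asked, for $d=3$, how large a triangulation can be found in \emph{every} point set.
The problem also appears in the book by Brass, Moser, and Pach~\cite{BMP05}.

For $n\ge d+1$, let $t_d(n)$ be the minimum, over all sets $P$ of $n$ points in general position in $\R^d$, of the maximum size of a triangulation of $P$.
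The first nontrivial upper bound was found by Brass, who used a perturbed cubic grid.

\begin{thm*}[\cite{Br05}]
For every fixed $d\ge3$, we have $t_d(n)=O\bigl(n^{\frac1d+\lceil\frac d2\rceil\frac{d-1}{d}}\bigr)$.
In particular, $t_3(n)=O(n^{5/3})$.
\end{thm*}

Lower bounds on $t_d(n)$ have been studied because of their consequences for colored point sets.
A $d$-simplex spanned by a colored set $P$ is an \emph{empty monochromatic simplex} if its vertices have the same color and its interior avoids $P$.
Urrutia~\cite{Ur03} showed that such a simplex exists in every sufficiently large $4$-colored set in general position in $\R^3$, and he asked whether $t_3(n)$ is superlinear.
Aichholzer, Fabila-Monroy, Hackl, Huemer, and Urrutia~\cite{AFHHU14} proved
\begin{equation}\label{eq:known}
t_d(n)\ge dn+\Omega(\log n)\qquad\text{for every fixed }d\ge3,
\end{equation}
which gives empty monochromatic simplices for $d+1$ colors.
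We know of no later improvement of either the upper or the lower bound.
Thus the exponent of $t_d(n)$ was only known to lie between $1$ and $5/3$ for $d=3$, and between $1$ and roughly $d/2$ for large $d$.

Our main result is that the exponent equals $1$ in every dimension.
All logarithms are to the base $2$.

\begin{thm}\label{thm:main}
For all integers $d\ge3$ and $n\ge d+1$, we have
\[
t_d(n)\le (d+1)\,2^{d^2}\cdot n\cdot 2^{2d\sqrt{\log(d+1)\log n}}.
\]
Consequently, $t_d(n)=n^{1+o(1)}$ for every fixed $d$.
\end{thm}

This excludes any polynomial gain in Urrutia's question.
It does not decide whether $t_d(n)/n$ is bounded, and we leave that question open.

Our accounting resembles the one that Aichholzer et al.~\cite{ABH20} used for their superlinear bound on the number of $5$-holes.
They cut a point set into pieces with $O(r)$ points.
A piece either pays $\binom r5$ holes on its own or is matched with a \emph{divided} hole, and $r$ is chosen to balance the two contributions.
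Our accounting runs in the opposite direction, to get an upper bound.
Our pieces are the hyperplane sections of a point set that is not yet in general position.
A piece costs at most $\binom{r}{d+1}$ simplices, and each piece that we have to pay for is matched with a divided simplex.
The planar theorem of~\cite{ABH20} on divided $5$-holes is not used.

The role of that theorem is played by the next result.
An \emph{$\varepsilon$-perturbation} of a finite set $X\subset\R^d$ is a set $f(X)$, where $f\colon X\to\R^d$ is injective and moves every point by less than $\varepsilon$.

\begin{thm}\label{thm:structure}
Let $d\ge3$ and let $X\subset\R^d$ be a finite set with at least $d+1$ points.
Suppose that every hyperplane contains at most $r$ points of $X$ and that the $(d+1)$-element subsets of $X$ have at most $s$ distinct centroids.
Then there is an $\varepsilon>0$ such that, for every $\varepsilon$-perturbation $P$ of $X$ in general position, all triangulations of $P$ have size at most $sr^{d+1}$.
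\end{thm}

The idea of perturbing a grid and treating the degenerate simplices separately is due to Brass~\cite{Br05}.
He bounds the number of the other simplices by their volume.
We use their centroids instead, which allows us to work with a projection of a grid of much higher dimension.
Such grids go back to Behrend~\cite{Be46}.
Their projections were used for distance and midpoint problems by Erd\H{o}s, F\"uredi, Pach, and Ruzsa~\cite{EFPR93} and by Pach~\cite{Pa03}.

Used as in~\cite{ABH20}, a partition into small pieces improves the lower bound~\eqref{eq:known}.

\begin{thm}\label{thm:lower}
The function $t_d(n)$ has the following lower bounds.
\begin{enumerate}[(i)]
\item\label{it:alld} For every $d\ge3$, there is a $c_d>0$ with $t_d(n)\ge(d+c_d)n$ for all sufficiently large $n$.
\item\label{it:larged} If $d$ is sufficiently large, then $t_d(n)\ge 1.1^d\,n$ for all $n\ge2d$.
\end{enumerate}
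\end{thm}

As a consequence, exponentially many colors, rather than $d+1$, still force an empty monochromatic simplex.

\begin{cor}\label{cor:colors}
Let $d$ be sufficiently large and let $k\le1.1^d$.
Every $k$-colored set of $n\ge2dk$ points in general position in $\R^d$ has at least $n/k$ empty monochromatic simplices.
\end{cor}

From now on, $d\ge3$ and all point sets are finite.
An \emph{island} of $P$ is a subset of $P$ whose convex hull contains no further point of $P$.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}.
Section~\ref{sec:lower} contains the proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:colors}.
We prepare the proof of Theorem~\ref{thm:structure} in Section~\ref{sec:prelim} and carry it out in Section~\ref{sec:structure}.
Section~\ref{sec:final} discusses what remains open and shows that neither assumption of Theorem~\ref{thm:structure} can be dropped.

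%==============================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

To apply Theorem~\ref{thm:structure}, we need a set with few centroids and with few points on every hyperplane.
A generic projection of a grid has both properties.

\begin{lem}\label{lem:grid}
Let $m\ge2$, $D\ge1$, and $n\le m^D$ be positive integers.
There is a set $X$ of $n$ points in $\R^d$ such that every hyperplane contains at most $m^{d-1}$ points of $X$ and the $(d+1)$-element subsets of $X$ have at most $(d+1)^Dm^D$ distinct centroids.
\end{lem}

\begin{proof}
Let $Y$ be any set of $n$ points of the grid $\{1,\dots,m\}^D$.
Consider affinely independent points $y_0,\dots,y_j\in Y$ with $1\le j\le d$.
The linear maps $\pi\colon\R^D\to\R^d$ for which $\pi(y_0),\dots,\pi(y_j)$ are affinely dependent form a proper algebraic subset of the space of all linear maps.
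There are finitely many such tuples, so we can fix a map $\pi$ that keeps all of them affinely independent.
In particular, $\pi$ is injective on $Y$.
We set $X:=\pi(Y)$.

Suppose that $Z\subseteq Y$ and that $\pi(Z)$ lies on a hyperplane.
By the choice of $\pi$, the set $Z$ does not contain $d+1$ affinely independent points.
Its affine hull thus has dimension $j\le d-1$.
On this affine hull, some $j$ of the $D$ coordinates determine all the others.
Hence $|Z|\le m^j\le m^{d-1}$.

A sum of $d+1$ points of $Y$ lies in $\{1,\dots,(d+1)m\}^D$.
Since $\pi$ is linear, this sum determines the centroid of the corresponding points of $X$.
\end{proof}

It remains to choose the size of the pieces. Let
\[
u:=\frac{\sqrt{\log(d+1)\log n}}{d},\qquad m:=\lceil 2^u\rceil,\qquad D:=\left\lceil\frac{\log n}{\log m}\right\rceil .
\]
Then $2\le m\le2^{u+1}$, $D\le1+(\log n)/u$, and $n\le m^D\le mn$.
We apply Theorem~\ref{thm:structure} to the set from Lemma~\ref{lem:grid}, with $r=m^{d-1}$ and $s=(d+1)^Dm^D$.
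Every finite set has arbitrarily small perturbations in general position, and so
\[
t_d(n)\le(d+1)^Dm^D\,m^{d^2-1}\le n\,(d+1)^D\,m^{d^2}
\le n\cdot(d+1)\,2^{\log(d+1)(\log n)/u}\cdot2^{d^2u+d^2}.
\]
Both $\log(d+1)(\log n)/u$ and $d^2u$ are equal to $d\sqrt{\log(d+1)\log n}$, which gives the claimed inequality.
Together with~\eqref{eq:known}, it yields $t_d(n)=n^{1+o(1)}$, and Theorem~\ref{thm:main} is proved.

%==============================================================================
\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Throughout this section, $P\subset\R^d$ is in general position.
A function $h\colon P\to\R$ induces a \emph{regular subdivision} of $\conv(P)$; see~\cite{DRS10}.
Its \emph{cells} are the $d$-dimensional polytopes of the form $\conv\{p\in P:\varphi(p)=h(p)\}$, where $\varphi$ is an affine function with $\varphi\le h$ on $P$.
The cells cover $\conv(P)$ and meet in common faces.
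By general position, every proper face of a cell is a simplex that contains no point of $P$ other than its vertices.
The cells can therefore be triangulated independently of one another.

\begin{obs}\label{obs:refine}
For each cell $C$ of a regular subdivision of $\conv(P)$, choose a triangulation of $P\cap C$.
Then the union of these triangulations is a triangulation of $P$.
\end{obs}

We first show that the contributions of small islands add up.

\begin{lem}\label{lem:islands}
For all $n\ge r\ge d+1$, we have $t_d(n)\ge\lfloor n/r\rfloor\,t_d(r)$.
\end{lem}

\begin{proof}
Let $|P|=n$.
After a rotation, the points of $P$ have distinct first coordinates.
We sort them by this coordinate and cut the sequence into islands $P_1,\dots,P_{\lfloor n/r\rfloor}$ with $r$ points each, followed by a possibly empty remainder.
Let $h$ be a convex piecewise linear function of the first coordinate that has exactly one breakpoint strictly between any two consecutive parts, and no other breakpoint.
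The affine function that agrees with $h$ on $P_i$ is smaller than $h$ at all other points of $P$.
Thus each $\conv(P_i)$ is a cell of the subdivision induced by $h$.
We choose a triangulation of size at least $t_d(r)$ for every $P_i$ and apply Observation~\ref{obs:refine}.
\end{proof}

By~\eqref{eq:known}, there is an integer $r$ with $t_d(r)\ge dr+1$.
Lemma~\ref{lem:islands} then gives part~(\ref{it:alld}) with $c_d=1/(2r)$.

For part~(\ref{it:larged}), we show that an island with about $9d/8$ points already has a triangulation of exponential size.
We pass to the Gale dual, where the task is to find a point in many simplicial cones, as in B\'ar\'any's selection lemma~\cite{Ba82}.
The dual vectors are normalized by the following theorem of Forster.

\begin{thm}[\cite{Fo02}]\label{thm:forster}
Let $g_1,\dots,g_N\in\R^k$, where $N>k$, be vectors any $k$ of which are linearly independent.
Then there is an invertible matrix $M$ such that the unit vectors $a_i:=Mg_i/\|Mg_i\|$ satisfy $\sum_{i=1}^Na_ia_i^{T}=\frac NkI$.
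\end{thm}

\begin{lem}\label{lem:small}
For every integer $k\ge1$ and $N:=d+1+k$, we have $t_d(N)\ge\bigl(\frac{N}{3.4k}\bigr)^k$.
\end{lem}

\begin{proof}
Let $P=\{p_1,\dots,p_N\}$.
Let $G$ be a $k\times N$ matrix whose rows form a basis of the space
$\{\lambda\in\R^N:\sum_i\lambda_i=0,\ \sum_i\lambda_ip_i=0\}$ of affine dependences, and let $g_1,\dots,g_N$ be its columns.
Any $k$ columns are linearly independent, as otherwise a nonzero affine dependence would be supported on the remaining $d+1$ points.
For a $k$-element set $S\subseteq\{1,\dots,N\}$, let $\pos(g_i:i\in S)$ be the open cone of all combinations of these vectors with positive coefficients.
The first claim is a standard property of Gale duality~\cite{DRS10}.

\begin{claim}\label{cl:gale}
If a vector $w$ lies in $\pos(g_i:i\in S)$ for $K$ different sets $S$, then $P$ has a triangulation of size at least $K$.
\end{claim}

Choose $h\in\R^N$ with $Gh=w$.
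If $w\in\pos(g_i:i\in S)$, then $w=Gv$ for a vector $v$ that is positive on $S$ and zero elsewhere.
The kernel of $G$ consists of the vectors $(\varphi(p_1),\dots,\varphi(p_N))$ with $\varphi$ affine.
Hence $h_i=\varphi(p_i)+v_i$ for an affine function $\varphi$ and all $i$.
It follows that $\conv\{p_i:i\notin S\}$ is a cell of the subdivision induced by $h$.
This subdivision thus has at least $K$ cells, and Observation~\ref{obs:refine} proves Claim~\ref{cl:gale}.

\medskip
Let $a_1,\dots,a_N$ be the unit vectors from Theorem~\ref{thm:forster}.
The matrix $M$ maps $\pos(g_i:i\in S)$ onto $C_S:=\pos(a_i:i\in S)$, so it suffices to find a vector in many of the cones $C_S$.
Let $A$ be the matrix with columns $a_1,\dots,a_N$, let $A_S$ be its submatrix with the columns indexed by $S$, and set
\[
\rho:=k/N,\qquad b_S:=\sum_{i\in S}a_i,\qquad \mu(S):=\rho^k\det(A_S)^2.
\]
Since $\rho AA^T=I$, the Cauchy--Binet formula shows that $\mu$ is a probability distribution on the $k$-element sets $S$.
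It is a determinantal measure in the sense of~\cite{Ly03}.

\begin{claim}\label{cl:moment}
We have $\sum_S\mu(S)\|b_S\|^2\le2k$.
\end{claim}

Let $Z$ be the diagonal matrix with variables $z_1,\dots,z_N$ on the diagonal.
By the Cauchy--Binet formula,
\[
\sum_S\mu(S)\prod_{i\in S}(1+z_i)=\det(I+\rho AZA^T)=\det(I+\rho ZA^TA).
\]
Write $c_{ij}:=\langle a_i,a_j\rangle$.
Comparing the coefficients of $z_iz_j$, we see that two distinct indices $i$ and $j$ both belong to $S$ with probability $\rho^2(1-c_{ij}^2)$.
As $c_{ii}=1$, we obtain
\[
\sum_S\mu(S)\|b_S\|^2=k+\rho^2\sum_{i,j=1}^N(c_{ij}-c_{ij}^3).
\]
Here $\sum_{i,j}c_{ij}^3=\|\sum_ia_i\otimes a_i\otimes a_i\|^2\ge0$.
Moreover, $\sum_{i,j}c_{ij}=\|\sum_ia_i\|^2\le N/\rho$, because the operator norm of $A$ is $\rho^{-1/2}$.
The sum is therefore at most $k+\rho N=2k$, which proves Claim~\ref{cl:moment}.

\medskip
Let $\gamma$ be the standard Gaussian measure on $\R^k$.
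If $v$ is uniformly distributed in $[0,1]^k$, then the mean of $\|A_Sv\|^2$ is $\|b_S\|^2/4+k/12$.
A change of variables and Jensen's inequality give
\[
\gamma(C_S)\ge\frac{|\det A_S|}{(2\pi)^{k/2}}\int_{[0,1]^k}e^{-\|A_Sv\|^2/2}\,dv
\ge\frac{|\det A_S|}{(2\pi)^{k/2}}\,e^{-\|b_S\|^2/8-k/24}.
\]
The columns of $A_S$ are unit vectors, so $|\det A_S|\le1$ and hence $|\det A_S|\ge\det(A_S)^2=\rho^{-k}\mu(S)$.
Using Jensen's inequality again, together with Claim~\ref{cl:moment}, we get
\[
\sum_S\gamma(C_S)\ge\frac{e^{-k/24}}{\rho^k(2\pi)^{k/2}}\sum_S\mu(S)\,e^{-\|b_S\|^2/8}
\ge\left(\frac{N}{k\sqrt{2\pi}\,e^{7/24}}\right)^{k}\ge\left(\frac{N}{3.4k}\right)^k.
\]
The left side is the expected number of cones $C_S$ that contain a Gaussian random vector.
Some vector thus lies in at least this many cones, and Claim~\ref{cl:gale} completes the proof.
\end{proof}

For $d\ge8$, we take $k:=\lfloor d/8\rfloor$, so that $9k\le N\le2d$.
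Lemmas~\ref{lem:islands} and~\ref{lem:small} give, for every $n\ge2d$,
\[
t_d(n)\ge\left\lfloor\frac nN\right\rfloor 2.6^{k}\ge\frac{n}{4d}\cdot\frac{1.12^{d}}{2.6},
\]
where we used $1.12^8<2.6<9/3.4$.
The right side exceeds $1.1^dn$ for large $d$.
This proves part~(\ref{it:larged}).

\begin{proof}[Proof of Corollary~\ref{cor:colors}]
A largest color class has $m\ge n/k\ge2d$ points.
By part~(\ref{it:larged}), it has a triangulation of size at least $km$.
There are at most $(k-1)m$ points of other colors, and each of them lies in the interior of at most one $d$-simplex of this triangulation.
At least $m$ simplices are therefore empty.
\end{proof}

%==============================================================================
\section{Preliminaries for the proof of Theorem~\ref{thm:structure}}\label{sec:prelim}

In this section and the next one, $X$ is the set from Theorem~\ref{thm:structure}.
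It need not be in general position.

\paragraph*{Limit triangulations}
Let $\mathcal T$ be a family of $(d+1)$-element subsets of $X$.
An injective map $f\colon X\to\R^d$ \emph{realizes} $\mathcal T$ if $f(X)$ is in general position and the sets $\conv(f(\sigma))$, for $\sigma\in\mathcal T$, are exactly the $d$-simplices of a triangulation of $f(X)$.
We call $\mathcal T$ a \emph{limit triangulation} of $X$ if it is realized by maps $f_1,f_2,\dots$ with $f_j(x)\to x$ for every $x\in X$.

If $\mathcal T$ is not a limit triangulation, then it is not realized by any map that is close enough to the identity.
Since there are only finitely many families $\mathcal T$, we get the following.

\begin{obs}\label{obs:limit}
There is an $\varepsilon>0$ such that every family realized by a map that moves all points by less than $\varepsilon$ is a limit triangulation of $X$.
\end{obs}

\paragraph*{Pieces and divided simplices}
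A \emph{piece} of $X$ is the intersection of $X$ with a hyperplane.
It has at most $r$ points, and it turns into an island under every sufficiently small perturbation.
We refer to the members of a limit triangulation as its \emph{simplices}.
A simplex is \emph{confined} if it is contained in a single piece, and it is \emph{divided} otherwise.
Thus $\sigma$ is divided if and only if $\conv(\sigma)$ has nonempty interior.

We also use a simple fact about convex sets.
It holds because a hyperplane that does not contain a convex set $K$ meets the affine hull of $K$ in a set of measure zero.

\begin{obs}\label{obs:hyperplanes}
If a nonempty convex set is covered by finitely many hyperplanes, then one of these hyperplanes contains it.
\end{obs}

%==============================================================================
\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

By Observation~\ref{obs:limit}, it suffices to show that every limit triangulation of $X$ has at most $sr^{d+1}$ simplices.
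The plan is as follows.
No simplex enters the interior of another, divided, simplex (Lemma~\ref{lem:disjoint}).
The divided simplices therefore have distinct centroids (Proposition~\ref{prop:divided}).
They also cover $\conv(X)$ (Lemma~\ref{lem:cover}), which leaves room for the confined simplices only on their boundaries.
Hence each confined simplex lies in a piece spanned by a facet of a divided one (Proposition~\ref{prop:confined}).

If $X$ lies on a hyperplane, then $|X|\le r$ and $X$ has at most $r^{d+1}$ subsets with $d+1$ elements.
We thus assume that $\conv(X)$ is $d$-dimensional.
We fix a limit triangulation $\mathcal T$ of $X$, together with maps $f_1,f_2,\dots$ that realize it and converge to the identity.

\subsection{Divided simplices}

\begin{lem}\label{lem:disjoint}
Let $\sigma$ and $\tau$ be distinct simplices of $\mathcal T$, where $\tau$ is divided.
Then $\conv(\sigma)$ is disjoint from the interior of $\conv(\tau)$.
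\end{lem}

\begin{proof}
Suppose that a convex combination $q=\sum_{x\in\sigma}\lambda_xx$ lies in the interior of $\conv(\tau)$.
The points $q_j:=\sum_{x\in\sigma}\lambda_xf_j(x)$ belong to $\conv(f_j(\sigma))$ and converge to $q$.
Since $\tau$ is affinely independent, the barycentric coordinates of $q_j$ with respect to $f_j(\tau)$ converge to those of $q$ with respect to $\tau$, which are all positive.
For large $j$, the point $q_j$ thus lies in the interior of $\conv(f_j(\tau))$.
This is impossible, as two distinct $d$-simplices of a triangulation meet only in a common proper face.
\end{proof}

\begin{prop}\label{prop:divided}
At most $s$ simplices of $\mathcal T$ are divided.
\end{prop}

\begin{proof}
The centroid of a divided simplex $\tau$ lies in the interior of $\conv(\tau)$.
By Lemma~\ref{lem:disjoint}, it is not the centroid of any other simplex of $\mathcal T$.
\end{proof}

\subsection{Confined simplices}

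\begin{lem}\label{lem:cover}
The convex hulls of the divided simplices of $\mathcal T$ cover $\conv(X)$.
\end{lem}

\begin{proof}
Let $q=\sum_{x\in X}\lambda_xx$ be a convex combination.
For every $j$, the point $q_j:=\sum_{x\in X}\lambda_xf_j(x)$ lies in $\conv(f_j(\sigma))$ for some $\sigma\in\mathcal T$.
One simplex $\sigma$ occurs for infinitely many $j$, and passing to the limit gives $q\in\conv(\sigma)$.
So the convex hulls of all simplices of $\mathcal T$ cover $\conv(X)$.

The confined simplices lie in finitely many hyperplanes.
As $\conv(X)$ is $d$-dimensional, its points outside these hyperplanes form a dense subset of it.
This subset is contained in the union of the convex hulls of the divided simplices.
The union is closed, and so it contains all of $\conv(X)$.
\end{proof}

\begin{prop}\label{prop:confined}
Every confined simplex of $\mathcal T$ lies on a hyperplane spanned by $d$ points of some divided simplex of $\mathcal T$.
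\end{prop}

\begin{proof}
Let $\sigma\in\mathcal T$ be confined.
By Lemma~\ref{lem:cover}, each point of $\conv(\sigma)$ lies in $\conv(\tau)$ for some divided simplex $\tau\in\mathcal T$.
By Lemma~\ref{lem:disjoint}, it lies on a facet of $\conv(\tau)$.
Thus $\conv(\sigma)$ is covered by the hyperplanes spanned by the facets of divided simplices.
By Observation~\ref{obs:hyperplanes}, one of these hyperplanes contains $\sigma$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:structure}}

By Propositions~\ref{prop:divided} and~\ref{prop:confined}, there is a family of at most $(d+1)s$ pieces such that every confined simplex is contained in one of them.
Each piece has at most $\binom{r}{d+1}$ subsets with $d+1$ elements.
Any $d$ points lie on a hyperplane, so $r\ge d\ge3$, and we conclude that
\[
|\mathcal T|\le s+(d+1)\,s\binom{r}{d+1}\le s\left(1+\frac{r^{d+1}}{d!}\right)\le sr^{d+1}.
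\]
Theorem~\ref{thm:structure} follows.

%==============================================================================
\section{Final Remarks}\label{sec:final}

By Lemma~\ref{lem:islands}, the ratio $t_d(n)/n$ converges to its supremum, which may be infinite.
Urrutia's question asks whether it is infinite for $d=3$.
Theorem~\ref{thm:structure} alone cannot give a negative answer, since this would require $s=O(n)$ and $r=O(1)$.
By the theorems of Freiman and Szemer\'edi (see~\cite{TV06}), sets of $n$ points with $s=O(n)$ contain arbitrarily long arithmetic progressions as $n$ grows, and so $r$ is unbounded.

The sets constructed for Theorem~\ref{thm:main} also have few triangulations.
Each of them consists of at most $n^{1+o(1)}$ simplices, chosen from at most $n^{d+1}$.
Hence, in every fixed dimension, there are sets of $n$ points in general position with at most $2^{n^{1+o(1)}}$ triangulations.

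\subsection{The two assumptions in Theorem~\ref{thm:structure}}

Neither of the parameters $r$ and $s$ gives an almost linear bound on its own.
Let $d=3$ and, for $\delta\ge0$, let
\[
X_\delta:=\{(i,\delta i^2,\delta i^3):i=1,\dots,n\}.
\]
For $\delta>0$, this set is an affine image of $n$ points on the moment curve, so it is in general position and has a triangulation of quadratic size~\cite{RS85}.
The set $X_1$ has $r=3$, and all its sufficiently small perturbations have such a triangulation.
The set $X_0$ has $s\le4n$, and the sets $X_\delta$ with $\delta>0$ include arbitrarily small perturbations of it.

\end{document}
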